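# Fractal curvature measures without separation or curvature bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Winter and Zähle proved that a self-similar set in $\mathbb R^d$ has fractal curvature measures under three hypotheses: the open set condition, a regularity condition and a curvature bound. We remove all three for the orders $k\ge d-2$. For $k=d-3$ the open set condition alone suffices. For every $k\le d-4$ we give a counterexample that satisfies the first two hypotheses. Thus all fractal curvature measures exist for every self-similar set in the plane, and for every self-similar set in $\mathbb R^3$ with the open set condition.

## 1. Introduction

Let $F=\bigcup_iS_iF\subset\mathbb R^d$ be the attractor of finitely many contracting similarities with ratios $r_i$. We assume that $F$ is not a point and normalise $\operatorname{diam}F=1$. Put $D=\dim_HF$. Let $\Gamma$ be the closed subgroup of $\mathbb R$ generated by the numbers $\ln r_i$. The system is *non-lattice* if $\Gamma=\mathbb R$.

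Write $F_\varepsilon$ for the closed $\varepsilon$-neighbourhood of $F$, $C_k(F_\varepsilon,\cdot)$ for its $k$-th curvature measure, and $|C_k|(F_\varepsilon,\cdot)$ for the variation of that measure. The $k$-th *fractal curvature measure* is the weak limit
$$C_k^f(F,\cdot)=\lim_{\delta\to0}\frac1{|\ln\delta|}\int_\delta^1\varepsilon^{D-k}C_k(F_\varepsilon,\cdot)\,\frac{d\varepsilon}\varepsilon .\tag{1.1}$$

### Previous results

The following existence results all assume the open set condition (OSC). The orders $k=d$ and $k=d-1$ need nothing more [Ga, W1, RW]. For $k\le d-2$, Winter and Zähle [WZ], building on [W1, Z], proved that (1.1) exists under two further conditions.

* **(RC)** For almost all $\varepsilon$, the closure of $\mathbb R^d\setminus F_\varepsilon$ has positive reach and Lipschitz boundary.
* **(CBC)** The $|C_k|$-mass of the overlaps between the $\varepsilon$-neighbourhoods of cylinders of size $\varepsilon$ is $O(\varepsilon^k)$ per cylinder.

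In the non-lattice case they also obtain an essential limit without averaging.

RC is automatic for $d\le3$ [Fu] and conjectured in general [W2]. CBC fails even for planar Cantor dust [RZ2, W2]. Rataj and Zähle [RZ2] replaced CBC by an integrability hypothesis. The most general existence theorem I know is that of Bohl and Zähle [BZ]. It assumes OSC, RC and uniform integrability of local curvature averages, which must be checked for the given set.

### New results

To dispense with RC, we take $C_k(F_\varepsilon,\cdot)$ on the non-critical part of $\partial F_\varepsilon$, where it is always defined (Section 2). This is the measure of [WZ] at every radius that is regular in their sense. For $d\le3$ the two therefore agree for almost all radii.

The packing measure $\mathcal P^D(F)$ is always finite. If it is positive, let $\mu_F=\mathcal P^D|_F/\mathcal P^D(F)$; otherwise let $\mu_F=0$. When $\mathcal H^D(F)>0$, for example under OSC, $\mu_F$ is also the normalised Hausdorff measure (Lemma 4.1).

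For a word $w=w_1\dots w_n$ put $S_w=S_{w_1}\circ\dots\circ S_{w_n}$, $r_w=r_{w_1}\cdots r_{w_n}$ and $F_w=S_wF$. For $0<\rho<1$ let $\Sigma(\rho)$ be the set of words with $r_w\le\rho<r_{w_1\dots w_{n-1}}$. We use the following condition.

**(S)** Either $\sum_i r_i^D=1$, or weak separation holds in the form
$$\sup_{x,\rho}\ \#\{F_w:\ w\in\Sigma(\rho),\ F_w\cap B(x,\rho)\ne\emptyset\}<\infty .$$

Balls $B(x,\rho)$ are open, and equal sets are counted once. OSC implies both alternatives. Finally, put
$$\lambda_t=e^{-(D-k)t}C_k(F_{e^{-t}},\cdot),\qquad \|\nu\|=\sup\Big\{\int f\,d\nu:\ |f|\le1,\ \operatorname{Lip}f\le1\Big\}.$$

**Theorem A.** *Let $0\le k\le d$ and assume one of the following.*

1. *$k\ge d-2$, with no condition on $F$.*
2. *$k=d-3$ and (S) holds.*
3. *$k\le d-4$, (S) holds, and*
$$\int_r^{2r}|C_k|(F_\varepsilon,B(x,r))\,d\varepsilon\le Cr^{k+1}\qquad(x\in\mathbb R^d,\ 0<r\le1).\tag{I}$$

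*Then $\sup_{T\ge0}\int_T^{T+1}|\lambda_t|(\mathbb R^d)\,dt<\infty$. There is a locally integrable $\Gamma$-periodic function $q$, constant in the non-lattice case, such that*
$$\lim_{T\to\infty}\int_T^{T+1}\|\lambda_t-q(t)\mu_F\|\,dt=0.\tag{1.2}$$
*The limit (1.1) exists and equals $C^f_k(F)\mu_F$, where $C_k^f(F)$ is the mean of $q$. For $k=d$, the function $q$ is continuous and $\|\lambda_t-q(t)\mu_F\|\to0$.*

We take $q=0$ when $\mu_F=0$. The case $k=d$ shows that every non-lattice self-similar set has a finite, possibly zero, Minkowski content in its dimension. The hypotheses of [WZ] imply (I), by [WZ, Lemma 3.3] and [RZ2, Remark 3.1.3]. So Theorem A contains their averaged theorem for every $k$.

The main geometric ingredient holds for arbitrary sets.

**Theorem B.** *Let $K\subset\mathbb R^d$ be closed and nonempty, and let $B$ be a ball of radius $r$. For $k\ge\max(d-3,0)$,*
$$\int_r^{2r}|C_k|(K_\varepsilon,B)\,d\varepsilon\le c_d\,r^{k+1}.$$
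*For $k=d-2$ also $\int_r^{2r}|C_k|(K_\varepsilon,B)^2\,d\varepsilon\le c_d\,r^{2k+1}$.*

The range $k\ge d-3$ is optimal, and (1.2) cannot be upgraded to an essential limit.

**Theorem C.**

*(a) For every $0\le k\le d-4$ there is a self-similar set in $\mathbb R^d$ with OSC and RC for which the integral in (1.1) diverges for all small $\delta$, even as an improper integral.*

*(b) There is a strongly separated non-lattice set $F\subset\mathbb R^2$ for which $\varepsilon^DC_0(F_\varepsilon,\mathbb R^2)$ is essentially unbounded on every interval $(0,\varepsilon_0)$.*

I do not know whether (S) can be dropped for $k=d-3$. The conjecture that RC always holds is bypassed here, not proved.

Below, $c$ and $C$ denote positive constants that may change from line to line.

## 2. Curvature measures of parallel sets

Let $\mathcal F$ be the space of nonempty closed subsets of $\mathbb R^d$, with the topology of locally uniform convergence of the distance functions $\delta_K$. Let $\Pi_K(x)$ be the set of points of $K$ nearest to $x$. It is upper semicontinuous in $(K,x)$. A point $x\notin K$ is *critical* if $x\in\operatorname{conv}\Pi_K(x)$. For $x\notin K$ define
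$$\sigma_K(x)=\delta_K(x)^{-2}\max_{|z-x|\le\delta_K(x)}\big(\delta_K(z)^2-\delta_K(x)^2-|z-x|^2\big)\ge0 .$$
This function is jointly continuous in $(K,x)$ and invariant under similarities.

It vanishes exactly at the critical points. Indeed, for $y\in\operatorname{conv}\Pi_K(x)$,
$$\delta_K(z)^2\le\delta_K(x)^2+2\langle z-x,x-y\rangle+|z-x|^2,\tag{2.1}$$
so $\sigma_K(x)=0$ if $x$ is critical. Otherwise there are a unit vector $e$ and $a>0$ with $\langle e,x-y\rangle>a$ for all $y$ near $\Pi_K(x)$. Then $\delta_K(x+se)^2\ge\delta_K(x)^2+2as+s^2$ for small $s>0$, so $\sigma_K(x)>0$.

Put $U_K=\{\sigma_K>0\}$. The proof of Lemma 2.1 shows that, locally in $U_K$, the set $\{\delta_K\ge\varepsilon\}$ coincides with the closure of the complement of $K_\varepsilon$ and with a set of positive reach. Federer's curvature measures [Fe] are locally determined. Hence, for $k\le d-1$,
$$C_k(K_\varepsilon,\cdot):=(-1)^{d-1-k}C_k(\{\delta_K\ge\varepsilon\},\cdot)$$
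is a signed Radon measure on $U_K$, concentrated on $\{\delta_K=\varepsilon\}$. We give no mass to the complement of $U_K$. This measure is local, motion covariant and homogeneous of degree $k$. As usual, $C_d(K_\varepsilon,\cdot)$ is Lebesgue measure on $K_\varepsilon$.

**Lemma 2.1.** *Let $k\le d-1$, $K_n\to K$ and $\varepsilon_n\to\varepsilon>0$. Each compact subset of $U_K$ lies in $U_{K_n}$ for large $n$, and its $|C_k|((K_n)_{\varepsilon_n},\cdot)$-mass then stays bounded. Moreover, $C_k((K_n)_{\varepsilon_n},\cdot)\to C_k(K_\varepsilon,\cdot)$ against functions in $C_c(U_K)$.*

*Proof.* The statement is local, and trivial away from $\{\delta_K=\varepsilon\}$. Take a non-critical point of this level set as origin. Choose coordinates $x=(x',x_d)$ and $a>0$ with
$$\Pi_K(0)\subset Y=\{y:\ |y'|<\varepsilon-a,\ y_d<-a\}.$$
For large $n$ and $x$ in a fixed small neighbourhood of $0$ we have $\Pi_{K_n}(x)\subset Y$. There $\delta_{K_n}(x)-\varepsilon_n$ has the same sign as $x_d-f_n(x')$, where
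$$f_n(x')=\sup_{y\in K_n\cap Y}\Big(y_d+\sqrt{\varepsilon_n^2-|x'-y'|^2}\Big).$$
The same holds for $(K,\varepsilon)$ with a function $f$. Near $0$ these functions are uniformly Lipschitz, and they become convex after adding $C|x'|^2$ for a common $C$. The sign property gives $f_n\to f$ near $0$, pointwise and hence uniformly.

Let $\Theta(x)=(x',x_d+C|x'|^2)$, and let $\bar B$ be a small closed ball about $0$. The diffeomorphism $\Theta$ maps $A_n=\{\delta_{K_n}\ge\varepsilon_n\}\cap\Theta^{-1}\bar B$ to a convex body. These bodies converge to the corresponding body for $(K,\varepsilon)$. By [Fe, 4.19], the reach of $A_n$ is bounded below. Under Hausdorff convergence with reach bounded below, curvature measures converge weakly [Fe, 5.9]. Their variations stay bounded by the local Steiner formula. ∎

Testing against continuous functions of compact support gives, for open $G$ and $0<a\le\infty$,
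$$|C_k|(K_\varepsilon,G\cap\{\sigma_K<a\})\le\liminf_n|C_k|((K_n)_\varepsilon,G\cap\{\sigma_{K_n}<a\}).\tag{2.2}$$
The lemma with $K_n=K$ also gives the measurability in $\varepsilon$ used below.

**Agreement with [WZ].** Let $x\in\partial K_\varepsilon$ be critical, so that $\sum\alpha_i(y_i-x)=0$ with $\alpha_i>0$ and $y_i\in\Pi_K(x)$. Every $z\notin K_\varepsilon$ satisfies $2\langle z-x,y_i-x\rangle\le|z-x|^2$ for all $i$. Hence $|\langle z-x,y_1-x\rangle|\le C|z-x|^2$, and the complement of $K_\varepsilon$ has density zero at $x$. This is impossible if $\partial K_\varepsilon$ is locally a Lipschitz graph. So at the regular radii of [WZ] there are no critical boundary points, and the definitions agree.

For $k=d-1$, our measure equals $\frac12\mathcal H^{d-1}|_{\partial K_\varepsilon}$ for almost all $\varepsilon$. This follows from the coarea formula, since $\delta_K$ is not differentiable at critical points and they therefore form a null set.

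## 3. Estimates for arbitrary closed sets

We prove Theorem B together with the following estimate.

**Proposition 3.1.** *In the setting of Theorem B, for $k\in\{d-2,d-1\}$ and $0<\kappa\le1$,*
$$\int_r^{2r}|C_k|(K_\varepsilon,B\cap\{\sigma_K<\kappa^2\})\,d\varepsilon\le c_d\,\kappa\,r^{k+1}.$$

The case $k=d$ of Theorem B is trivial, so put $j=d-1-k\in\{0,1,2\}$. By scaling, let $r=1$ and $B=B(0,1)$. Constants in this section depend only on $d$.

Finite sets for which every $\Pi_K(x)$ is affinely independent are dense in $\mathcal F$. By (2.2) and Fatou's lemma we may assume that $K$ is such a set. Write $\delta=\delta_K$.

### An explicit formula

Let $P\subset K$ be such that the Voronoi face $V_P=\{x:\Pi_K(x)=P\}$ is nonempty. Put $i=\#P-1$, and let $T_P=\operatorname{conv}P$, an $i$-simplex. The face $V_P$ is relatively open in the $(d-i)$-plane orthogonal to $T_P$ through its circumcentre $c_P$. For $x\in V_P$ put
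$$h(x)=|x-c_P|,\qquad\tau(x)=\operatorname{dist}(x,T_P).$$
Then $h\le\tau\le\delta$ and $\delta^2=h^2+R_P^2$, where $R_P$ is the circumradius.

We discard the finitely many radii $\varepsilon=R_P$. For any other $\varepsilon$, the set $V_P^\varepsilon=V_P\cap\{\delta=\varepsilon\}$ is empty or relatively open in a $(d-1-i)$-sphere about $c_P$. The level set then has no critical points, so $A=\{\delta\ge\varepsilon\}$ has positive reach. Near $x\in V_P^\varepsilon$, the set $A$ is defined by the inequalities $|z-p|\ge\varepsilon$, $p\in P$, whose gradients are independent. Its normal cone at $x$ is therefore generated by $P-x$.

Parametrise the outer tube of $A$ by
$$(x,y,v)\mapsto x+v\frac{y-x}{|y-x|},\qquad x\in V^\varepsilon_P,\ y\in T_P,\ v>0 .\tag{3.1}$$
The tangent spaces of $V_P^\varepsilon$ and $T_P$ and the vector $x-c_P$ are mutually orthogonal. So $(x,y,\alpha)\mapsto(1-\alpha)x+\alpha y$ has Jacobian $(1-\alpha)^{d-1-i}\alpha^ih(x)$. For $v<|x-y|$, the Jacobian of (3.1) is thus
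$$J=\frac{h(x)\,v^i}{|x-y|^{i+1}}\Big(1-\frac v{|x-y|}\Big)^{d-1-i}.$$
Comparing coefficients in the local Steiner formula yields
$$|C_k|(K_\varepsilon,G)=\sum_{P:\,i\le j}\frac{\binom{d-1-i}{j-i}}{(j+1)\,\omega_{j+1}}\int_{G\cap V_P^\varepsilon}\int_{T_P}\frac{h(x)}{|x-y|^{j+1}}\,dy\,dx .\tag{3.2}$$
Here $\omega_n$ is the volume of the unit $n$-ball. Integrals, and the volumes $|\cdot|$ below, use Hausdorff measure of the appropriate dimension.

### A bound at one radius

The next lemma uses the tube argument behind the general Steiner formula of [HLW].

**Lemma 3.2.** *For $s>0$ and Borel $G\subset\{\delta=\varepsilon,\ \tau\ge s\}$,*
$$|C_k|(K_\varepsilon,G)\le Cs^{-j-1}\operatorname{vol}\big(G_s\cap\{\varepsilon-s\le\delta\le\varepsilon\}\big).$$

*Proof.* Let $x\in V_P^\varepsilon$, $y=\sum\alpha_pp\in T_P$ and $z\in A$. Then
$$|z-y|^2=\sum\alpha_p|z-p|^2-\sum\alpha_p|p-y|^2\ge|x-y|^2.$$
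So every point strictly between $x$ and $y$ has $x$ as its unique nearest point in $A$. Since $h(x)>0$, the direction of $y-x$ determines $y$. Hence (3.1) is injective for $x\in G$ and $0<v<s/2$. Its image lies in the set on the right-hand side of the claim. For $i\le j$ we have $J\ge2^{-d}v^jh(x)|x-y|^{-j-1}$ in this range. Integrate and use (3.2). ∎

### A bound integrated over the radius

**Lemma 3.3.** *For $j\in\{1,2\}$,*
$$\int_1^2\int_B\tau(x)^{j-2}\,|C_k|(K_\varepsilon,dx)\,d\varepsilon\le C.$$

*Proof.* Let $W_P=V_P\cap B\cap\{1\le\delta\le2\}$. The gradient of $\delta$ along $V_P$ has length $h/\delta$. By (3.2), the coarea formula and $h\le\tau$, the integral is at most
$$C\sum_P\int_{W_P}\int_{T_P}\frac{\tau(x)^j}{|x-y|^{j+1}}\,dy\,dx .$$
We claim that the inner integral is at most $C|T_P|$. If $\tau=\tau(x)\ge\frac12$, the integrand is at most $2$.

If $\tau<\frac12$, then $\operatorname{diam}T_P\ge\frac12$, because the vertices are at distance at least $1$ from $x$. Slice $T_P$ into chords parallel to a longest edge. On each chord, $|x-y|^2\ge\tau^2+|y-y_0|^2$, where $y_0$ is the point of the chord nearest to $x$. So the chord contributes at most
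$$\int_{\mathbb R}\frac{\tau^j\,ds}{(\tau^2+s^2)^{(j+1)/2}}\le\pi .$$
The projection of $T_P$ along that edge has $(i-1)$-volume $i|T_P|/\operatorname{diam}T_P$. This proves the claim.

It remains to bound $\sum_P|W_P||T_P|$. We use Minty's monotonicity argument, as in the mixed complex of [E]. If $y\in\operatorname{conv}\Pi_K(x)$ and $\tilde y\in\operatorname{conv}\Pi_K(\tilde x)$, then $\langle x-\tilde x,y-\tilde y\rangle\ge0$. So $x+y=\tilde x+\tilde y$ forces $x=\tilde x$. The sets $W_P+T_P$ are therefore disjoint. They lie in $B(0,4)$ and, by orthogonality, have volumes $|W_P||T_P|$. ∎

### Proof of Theorem B

For $j=0$ only faces with $i=0$ contribute, and on them $\tau=\varepsilon$. Lemma 3.2 with $s=\frac12$ bounds the area of $\{\delta=\varepsilon\}\cap B(0,3)$ uniformly for $\frac12\le\varepsilon\le2$. This settles $j=0$. For $j=1,2$ the first assertion follows from Lemma 3.3, since $\tau\le2$.

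For the second assertion let $j=1$ and $m_\varepsilon=|C_k|(K_\varepsilon,\cdot\cap B)$. The area bound and the coarea formula give $\operatorname{vol}(B(0,3)\cap\{\varepsilon-s\le\delta\le\varepsilon\})\le Cs$. By Lemma 3.2, $m_\varepsilon\{\tau\ge s\}\le C/s$. Therefore
$$m_\varepsilon(B)^2\le2\int m_\varepsilon\{\tau\ge\tau(x)\}\,m_\varepsilon(dx)\le C\int\tau^{-1}dm_\varepsilon .$$
Integrate and apply Lemma 3.3. ∎

### Proof of Proposition 3.1

By Theorem B we may assume that $\kappa$ is smaller than a dimensional constant. Put
$$X=\{x\in\bar B:\ 1\le\delta(x)\le2,\ \sigma_K(x)\le\kappa^2\},\qquad X^\varepsilon=X\cap\{\delta=\varepsilon\},$$
and assume $X\ne\emptyset$. The definition of $\sigma_K$ gives an approximate form of Ferry's inequality [Fer]:
$$\delta(z)^2\le\delta(x)^2+|z-x|^2+4\kappa^2\qquad(x\in X,\ |z-x|\le1).\tag{3.3}$$

The function $f(z)=|z|^2-\delta(z)^2$ is convex. On $B(0,4)$, both $|f|$ and $\operatorname{Lip}f$ are at most $C$. Let
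$$\Delta_\kappa f(z)=\sum_{l=1}^d\big(f(z+\kappa e_l)+f(z-\kappa e_l)-2f(z)\big).$$
Every summand is nonnegative. For $x\in X$ and $p\in\Pi_K(x)$, choose $e=\pm e_l$ with $\langle e,p-x\rangle\ge d^{-1/2}$. Applying (2.1) at $x+\kappa e$ and (3.3) at $x-\kappa e$ gives
$$\Delta_\kappa f(x)\ge2d^{-1/2}\kappa-4\kappa^2.$$
By the Lipschitz bound, $\Delta_\kappa f\ge d^{-1/2}\kappa$ on the parallel set $X_s$, where $s=c_0\kappa$ and $c_0$ is a small dimensional constant.

Fix a smooth $\psi\ge0$ that is supported in $B(0,3)$ and equals $1$ on $B(0,2)$. Then $\int\psi\,\Delta_\kappa f=\int f\,\Delta_\kappa\psi\le C\kappa^2$. Hence $\operatorname{vol}(X_s)\le C\kappa$.

If a point lies in both $(X^\varepsilon)_s$ and $(X^{\varepsilon'})_s$, then $|\varepsilon-\varepsilon'|\le C\kappa^2$ by (3.3). Fubini's theorem gives $\int_1^2\operatorname{vol}((X^\varepsilon)_s)\,d\varepsilon\le C\kappa^3$. By Lemma 3.2,
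$$\int_1^2|C_k|(K_\varepsilon,X\cap\{\tau\ge s\})\,d\varepsilon\le C\kappa^{2-j}\le C\kappa .$$
The set $B\cap\{\tau<s\}$ contributes nothing if $j=0$. If $j=1$, it contributes at most $Cs$ by Lemma 3.3. ∎

## 4. A limit theorem for arbitrary self-similar sets

No separation condition is assumed in this section. Put $p_w=r_w^D$, $\ell_w=-\ln r_w$ and $r_*=\min_i r_i$. Let $N(E,r)$ be the largest cardinality of an $r$-separated subset of $E$. Call a family $\mathcal W$ of words *disjoint* if its cylinders $F_w$ are pairwise disjoint.

### Disjoint cylinders

A finite disjoint family generates a strongly separated self-similar subset of $F$, whose dimension is at most $D$. So, as in Falconer [Fa],
$$\sum_{w\in\mathcal W}p_w\le1\quad\text{for every disjoint family }\mathcal W.\tag{4.1}$$
Every ball of radius $\rho\le1$ centred in $F$ contains a cylinder of ratio at least $r_*\rho/2$. Hence the packing premeasure $\mathcal P_0^D(F)$ is finite, and
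$$N(F,r)\le Cr^{-D}\qquad(0<r\le1).\tag{4.2}$$
Feng, Hua and Wen [FHW] proved that $\mathcal P^D(K)=\mathcal P_0^D(K)$ for every compact $K$ with finite premeasure. In particular, $\mathcal P^D(F)=0$ implies $r^DN(F,r)\to0$.

If $\mathcal P^D(F)>0$, scaling gives $\mu_F(F_w)=p_w$. Consequently
$$\mu_F(B(x,\rho))\ge c\rho^D\qquad(x\in F,\ \rho\le1).\tag{4.3}$$
The following is a packing-measure analogue of the exhaustion lemma in [FF].

**Lemma 4.1.** *Suppose $\mathcal P^D(F)>0$. Every finite disjoint family can be extended, using only cylinders smaller than a prescribed size, to a disjoint family with $\sum p_w=1$. Moreover, $\mu_F$ is the only probability measure $\nu$ with $\nu(F_w)\ge p_w$ for all $w$.*

*Proof.* Suppose the uncovered part of $F$ has $\mu_F$-measure $\beta>0$. Choose a compact subset $A$ of it with $\mu_F(A)>\beta/2$. Since $\mathcal P_0^D(A)\ge\mathcal P^D(A)$, there are finitely many disjoint, arbitrarily small balls centred in $A$ whose radii satisfy $\sum\rho_l^D\ge c\beta$. Add one cylinder of comparable size inside each ball. The uncovered measure drops to at most $(1-c')\beta$, with $c'>0$ depending only on the system. Iterating proves the first assertion.

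Now take such a family with all cylinders small. Both $\nu$ and $\mu_F$ give each of its cylinders mass exactly $p_w$. Letting the diameters tend to zero gives $\nu=\mu_F$. ∎

### Local observables

A *local observable of range $R$* is a continuous function $\Psi:\mathcal F\to\mathbb R$ that depends only on $K\cap B(0,R)$ and vanishes when this intersection is empty. For compact $E$ and $\varepsilon=e^{-t}$, define the measure
$$\nu_t^\Psi[E](dz)=\varepsilon^{D-d}\int_{O(d)}\Psi\big(\varepsilon^{-1}U(E-z)\big)\,dU\ dz,\qquad\nu_t^\Psi=\nu_t^\Psi[F].$$
Here $dU$ is normalised Haar measure. A change of variables gives
$$\nu_t^\Psi[F_w]=p_w\,(S_w)_*\nu^\Psi_{t-\ell_w}.\tag{4.4}$$

**Theorem 4.2.** *For every local observable $\Psi$ there is a continuous $\Gamma$-periodic function $q_\Psi$ such that $\|\nu_t^\Psi-q_\Psi(t)\mu_F\|\to0$ as $t\to\infty$.*

*Proof.* By (4.2), for $t\ge0$,
$$|\nu_t^\Psi|(\mathbb R^d)\le\|\Psi\|_\infty\,\varepsilon^{D-d}\operatorname{vol}(F_{R\varepsilon})\le C_R\|\Psi\|_\infty.\tag{4.5}$$
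If $\mathcal P^D(F)=0$, the middle term tends to zero and we are done. So assume $\mathcal P^D(F)>0$.

**Step 1: reduction to monotone observables.** By (4.5), the observables of range $R$ that satisfy the theorem form a uniformly closed vector space. Let $\Psi_g(K)=\max_Kg$, where $g\ge0$ is Lipschitz and vanishes outside $B(0,R)$. We claim that these observables span a dense subspace. The argument is the usual one showing that a random closed set is determined by its hitting probabilities.

Restrict the observables to the compact space of closed sets $K$ with $\partial B(0,R)\subset K\subset\bar B(0,R)$. This preserves the supremum norm, and all restrictions vanish at $K=\partial B(0,R)$. Let $Q$ be a finite signed measure on the rest of this space that annihilates every $\Psi_g$. Letting $g\uparrow1_G$ gives $Q\{K\cap G\ne\emptyset\}=0$ for every open $G\subset B(0,R)$. In particular $Q$ has total mass zero, so it also vanishes on the events $\{K\cap G=\emptyset\}$. These form a $\pi$-system generating the Borel sets. Thus $Q=0$, and the Hahn–Banach theorem proves the claim.

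From now on let $\Psi=\Psi_g$. Then $\nu_t[E]$ is nonnegative, monotone in $E$ and subadditive under unions. It is additive for sets more than $2R\varepsilon$ apart. Let $Z_E(t)$ be its total mass, and put $Z=Z_F$. The function $t\mapsto g(e^tv)$ is Lipschitz uniformly in $v$. Together with (4.2), this shows that $Z$ is bounded and Lipschitz on every half-line $[-A,\infty)$.

Let $E\subset F$ be compact, $t\ge0$ and $0<\theta\le1$, and put $E'=F\setminus E_{\theta\varepsilon}$. If $z\notin(E')_{R\varepsilon}$, the integrands defining $Z$ and $Z_E$ differ by at most $\theta\operatorname{Lip}g$. Hence
$$0\le Z(t)-Z_E(t)\le C\theta+C\varepsilon^DN(E',\theta\varepsilon).\tag{4.6}$$

**Step 2: slow variation.** We show that
$$Z(t+s)-Z(t)\to0\quad(t\to\infty)\qquad\text{for each }s\in\Gamma.\tag{4.7}$$
Fix a letter $i$, and extend $\{i\}$ to a disjoint family $\mathcal W$ with $\sum p_w=1$. Let $\mathcal V\subset\mathcal W$ be finite, and put $E=\bigcup_{\mathcal V}F_w$ and $\beta=1-\sum_{\mathcal V}p_w$. By (4.3), $N(E',\theta\varepsilon)\le C\beta(\theta\varepsilon)^{-D}$. For large $t$, additivity, (4.4) and (4.6) give
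$$\Big|Z(t)-\sum_{w\in\mathcal V}p_wZ(t-\ell_w)\Big|\le C(\theta+\beta\theta^{-D}).$$

Let $Z_\infty$ be a locally uniform limit of translates $Z(t_n+\cdot)$ with $t_n\to\infty$. Letting $\beta\to0$ and then $\theta\to0$ gives $Z_\infty(t)=\sum_{\mathcal W}p_wZ_\infty(t-\ell_w)$ on $\mathbb R$. By the Choquet–Deny theorem [CD], a bounded continuous function fixed by convolution with a probability measure has every point of its support as a period. So $\ell_i$ is a period of $Z_\infty$. As $i$ is arbitrary, $Z_\infty$ is $\Gamma$-periodic. The Arzelà–Ascoli theorem now gives (4.7).

**Step 3: convergence of the mass.** Fix $t_0$. Let $a\le b$ be the lower and upper limits of $Z(t)$ as $t\to\infty$ in $t_0+\Gamma$. Choose positive $s_n\in\Gamma$ with $s_n\to\infty$ and $Z(t_0+s_n)\to b$. By (4.7), $Z(t+s_n)\to b$ for every $t\in t_0+\Gamma$.

List all words with $\ell_w\ge s_n$ in order of nondecreasing $\ell_w$. Keep a word if its cylinder is disjoint from all cylinders kept before. This gives a disjoint family $\mathcal W_n$. By (4.1), the measure
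$$\pi_n=\sum_{w\in\mathcal W_n}p_w\,\mathrm{Dirac}_{\ell_w-s_n}$$
has mass at most $1$. It is supported in $\Gamma\cap[0,\infty)$. Pass to a subsequence along which $\pi_n\to\pi$ vaguely.

Let $\ell^*=-\ln r_*$ and $A\ge\ell^*$, and take $t\ge0$ in $t_0+\Gamma$. Let $E$ be the union of the kept cylinders with $\ell_w\le s_n+t+A$. Every point of $F$ lies in a cylinder $F_v$ with
$$s_n+t+A-\ell^*\le\ell_v\le s_n+t+A .$$
The word $v$ is on the list, so $F_v$ meets $E$. Hence $F\subset E_{\theta\varepsilon}$, where $\varepsilon=e^{-s_n-t}$ and $\theta=e^{\ell^*-A}$. By (4.6), subadditivity and (4.4),
$$Z(s_n+t)\le\int_{[0,t+A]}Z(t-s)\,\pi_n(ds)+Ce^{-A}.$$
The integrand, extended by zero, is upper semicontinuous with compact support. Letting $n\to\infty$ therefore gives
$$b\le\int_{[0,t+A]}Z(t-s)\,\pi(ds)+Ce^{-A}.$$

Now let $t\to\infty$ in $t_0+\Gamma$ along a sequence with $Z(t)\to a$. By (4.7) and dominated convergence,
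$$b\le a\,\pi(\mathbb R)+Ce^{-A}\le a+Ce^{-A}.$$
Since $C$ does not depend on $A$, we get $a=b$. Call this value $q(t_0)$. The function $q$ is Lipschitz and $\Gamma$-periodic. Since $Z$ is Lipschitz and $\mathbb R/\Gamma$ is compact, $Z(t)-q(t)\to0$.

**Step 4: the limit measure.** Suppose that $t_n\to\infty$, $\nu_{t_n}\to\nu$ weakly and $q(t_n)\to a$. Then $\nu$ has mass $a$. Monotonicity and (4.4) give $\nu(F_w)\ge ap_w$ for every $w$. By Lemma 4.1, $\nu=a\mu_F$. The measures $\nu_t$, $t\ge0$, are positive, bounded and supported in a fixed compact set, so the theorem follows by compactness. ∎

## 5. Proof of Theorem A

Fix a continuous radial $\phi\ge0$ supported in $B(0,1)$ with $\int\phi=1$, and put $\phi_\varepsilon=\varepsilon^{-d}\phi(\cdot/\varepsilon)$.

Condition (I) holds in all three cases, by Theorem B in the first two. By (4.2), the set $F_{2r}$ is covered by $Cr^{-D}$ balls of radius $r$. Hence
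$$\sup_{T\ge0}\int_T^{T+1}|\lambda_t|(\mathbb R^d)\,dt<\infty.\tag{5.1}$$

### The case $k=d$

The function $\Psi(K)=\int_{K_1}\phi$ is a local observable, since the level set $\{\delta_K=1\}$ is Lebesgue null. We have $\nu_t^\Psi=\phi_\varepsilon*\lambda_t$, so $\|\nu_t^\Psi-\lambda_t\|\le C\varepsilon$. Theorem 4.2 gives $\|\lambda_t-q(t)\mu_F\|\to0$.

### Reduction for $k\le d-1$

Choose a continuous $\zeta_\kappa:[0,\infty)\to[0,1]$ that vanishes on $[0,\kappa^2/2]$ and equals $1$ on $[\kappa^2,\infty)$. Define
$$\Psi_\kappa(K)=\int\phi(x)\,\zeta_\kappa(\sigma_K(x))\,C_k(K_1,dx).$$
This function is rotation invariant and depends only on $K\cap B(0,5)$. To see that it is continuous, multiply the integrand by $\psi(\delta_K(x))$, where $\psi\in C_c(0,\infty)$ and $\psi(1)=1$. If $K_n\to K$, the integrands then converge uniformly, and for large $n$ they are supported in a fixed compact subset of $U_K$. So Lemma 2.1 applies, and $\Psi_\kappa$ is a local observable. Let $q_\kappa$ be its periodic function.

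By scaling, $\nu_t^{\Psi_\kappa}=\phi_\varepsilon*(\zeta_\kappa(\sigma_F)\lambda_t)$. Theorem 4.2 and (5.1) give
$$\limsup_{T\to\infty}\int_T^{T+1}\|\lambda_t-q_\kappa(t)\mu_F\|\,dt\le e(\kappa):=\limsup_{T\to\infty}\int_T^{T+1}|\lambda_t|\{\sigma_F<\kappa^2\}\,dt .\tag{5.2}$$
It suffices to show that $e(\kappa)\to0$ as $\kappa\to0$. Indeed, (5.2) and periodicity then show that the $q_\kappa$ are Cauchy in $L^1(\mathbb R/\Gamma)$, and their limit $q$ satisfies (1.2).

In case 1, Proposition 3.1 and the covering above give $e(\kappa)\le C\kappa$.

### Cases 2 and 3

Call $x\in F$ *$(r,L)$-good* if some word $v$ satisfies
$$2r\le r_v\le Lr\quad\text{and}\quad F\cap B(x,10r)\subset F_v.$$
Let $E(r,L)$ be the set of points of $F$ that are not good.

**Lemma 5.1.** *Under (S), $\ \lim_{L\to\infty}\limsup_{r\to0}r^DN(E(r,L),r)=0$.*

*Proof.* Let $L$ be large, let $Lr<1$, and write $E=E(r,L)$.

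*Suppose $\sum r_i^D=1$.* Then $\sum_{v\in\Sigma(Lr)}p_v=1$. If $x\in E$, the ball $B(x,10r)$ meets $F_v$ for two words $v\in\Sigma(Lr)$. So $B(x,r)\subset(F_v)_{11r}$ for both. Put $e^{-t}=11r$ and $M(s)=e^{(d-D)s}\operatorname{vol}(F_{e^{-s}})$. Then
$$c\,r^dN(E,r)\le\sum_v\operatorname{vol}((F_v)_{11r})-\operatorname{vol}(F_{11r})=(11r)^{d-D}\sum_vp_v\big(M(t-\ell_v)-M(t)\big).$$
Here $\ell_v\in\Gamma$ and $t-\ell_v\ge\ln(r_*L/11)$. By the case $k=d$, $M(s)$ differs from a $\Gamma$-periodic function by $o(1)$ as $s\to\infty$. So the last sum tends to zero as $L\to\infty$, uniformly in $r$.

*Suppose weak separation holds.* We use Schief's maximality argument [S]. Let $O=B(x_0,\rho_0)$ attain the supremum in (S). For any word $v$, the map $S_v$ sends the cylinders counted for $O$ to distinct cylinders counted for $S_vO$. By maximality there are no others, so $F\cap S_vO\subset F_v$.

Fix $y_0\in F$ and $\alpha\in(0,1]$ with $B(y_0,2\alpha)\subset O$. Fix also a word $u$ with $F_u\subset B(y_0,\alpha/2)$. Whenever $10r/\alpha\le r_v\le Lr$, all points of $F\cap B(S_vy_0,\alpha r_v)$ are good.

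Let $10r/(\alpha r_*)\le\rho\le Lr$ and $b=\alpha r_*/2$. For each point $x$ of a largest $3\rho$-separated subset of $E$, choose $v\in\Sigma(\rho)$ with $x\in F_v$. The cylinders $F_{vu}$ obtained in this way are disjoint, and the distances of their points from $E$ lie in $(b\rho,\rho]$. So the cylinders for all admissible scales $\rho_n=b^nLr$ together form a disjoint family. By (4.1),
$$\sum_n\rho_n^DN(E,3\rho_n)\le C.$$
There are at least $c\ln L$ admissible scales. Hence one of them satisfies $\rho^DN(E,3\rho)\le C/\ln L$. By weak separation and (4.2), $N(F\cap B(x,3\rho),r)\le C(\rho/r)^D$ for every $x$. Therefore $r^DN(E,r)\le C/\ln L$. ∎

Cover $F_{2r}$ by the balls $B(x,3r)$, where $x$ runs through a maximal $r$-separated subset of $F$. Suppose $x$ is good, with word $v$, and $\varepsilon\le2r$. In $B(x,3r)$, the curvature measures of $F_\varepsilon$ and $(F_v)_\varepsilon$ agree, and $\sigma_F=\sigma_{F_v}$ on their support. By scaling,
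$$\int_r^{2r}|C_k|\big(F_\varepsilon,B(x,3r)\cap\{\sigma_F<\kappa^2\}\big)\,d\varepsilon\le(Lr)^{k+1}\gamma_L(\kappa),$$
where
$$\gamma_L(\kappa)=\int_{1/L}^1|C_k|(F_\varepsilon,\{\sigma_F<\kappa^2\})\,d\varepsilon .$$
The measures are concentrated on $\{\sigma_F>0\}$. So $\gamma_L(\kappa)\to0$ as $\kappa\to0$, by (5.1) and dominated convergence.

Each remaining ball contributes at most $Cr^{k+1}$, by (I). Thus
$$e(\kappa)\le CL^{k+1}\gamma_L(\kappa)+C\limsup_{r\to0}r^DN(E(r,L),r).$$
Letting $\kappa\to0$ and then $L\to\infty$ proves (1.2).

### The averaged limit

In every case, (1.2) implies that $T^{-1}\int_0^T\lambda_t\,dt\to C_k^f(F)\mu_F$ in the norm $\|\cdot\|$. These averages have a common compact support, and their variations are bounded by (5.1). So they converge weakly. The substitution $\varepsilon=e^{-t}$ gives (1.1). ∎

## 6. Proof of Theorem C

We use two known facts. If $\varepsilon$ is not a critical value of $\delta_K$ and $K$ is compact, then $\varepsilon$ is regular in the sense of RC, and $C_0(K_\varepsilon,\mathbb R^d)=\chi(K_\varepsilon)$ [Fu, RZ1]. In the plane, almost every $\varepsilon$ is non-critical [Fu]. Both examples develop the Cantor dust example of Rataj and Wust (see [W2]). We omit the rescaling to diameter $1$.

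**(a)** Put $m=d-k\ge4$ and $\rho=1/(2m-1)$. Let $\Lambda\subset[0,1]$ be the attractor of the maps $x\mapsto\rho(x+2i)$, $0\le i<m$. Its gaps of generation $l$ have length $\rho^l$. Let $K=\Lambda^m$ and $F=K\times[0,1]^k$. The set $F$ is self-similar with ratio $\rho$ and satisfies OSC.

We have $\delta_K(x)^2=\sum_i\delta_\Lambda(x_i)^2$. At a critical point of $\delta_F$, each of the first $m$ coordinates lies in $\Lambda$ or is the midpoint of a gap, and the other coordinates lie in $[0,1]$. So there are only countably many critical values, and RC holds.

For $l\ge1$, let $I_l$ be the interval of radii for which $u=4\varepsilon^2-\rho^2$ satisfies $m\rho^{2l+2}<u<\rho^{2l}$. Since $m\rho^2<1$, its length is at least $c\rho^{2l}$. Let $\varepsilon\in I_l$ be non-critical. Cut $\mathbb R^m$ into $m^m$ closed boxes along the $m(m-1)$ coordinate hyperplanes through the midpoints of the first-generation gaps.

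The part of $K_\varepsilon$ in each box contains the corresponding first-generation cube, because $m\rho^4<\rho^2$. Moving a point straight towards its projection on that cube increases no $\delta_\Lambda(x_i)$. So each part is contractible.

No point of $K_\varepsilon$ lies on two cutting hyperplanes, because $4\varepsilon^2<2\rho^2$. Each cutting hyperplane meets $K_\varepsilon$ in a copy of $(\Lambda^{m-1})_{\sqrt u/2}$. This set contains all cubes of generation $l$, and it avoids the mid-hyperplanes of all gaps of generation at most $l$. By the same retraction, it has $m^{l(m-1)}$ components, all contractible. Each component lies in exactly two boxes.

The Mayer–Vietoris sequence in Čech cohomology, which agrees with singular cohomology on the Lipschitz domain $K_\varepsilon$, now gives
$$\chi(K_\varepsilon)=m^m-m(m-1)\,m^{l(m-1)}.$$

Let $f$ be a continuous function of the last $k$ coordinates, supported in $(0,1)^k$ and with integral $1$. For $k=0$ take $f=1$. Over $(0,1)^k$, the set $F_\varepsilon$ is the product $K_\varepsilon\times(0,1)^k$. The local Steiner formula therefore gives $\int f\,dC_k(F_\varepsilon,\cdot)=\chi(K_\varepsilon)$. For large $l$,
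$$\int_{I_l}\varepsilon^{D-k}\int f\,dC_k(F_\varepsilon,\cdot)\,\frac{d\varepsilon}\varepsilon\le-c\Big(\frac{m^{m-1}}{(2m-1)^2}\Big)^l .$$
For $m\ge4$ we have $m^{m-1}>(2m-1)^2$, so the right-hand side tends to $-\infty$. The intervals $I_l$ accumulate at $\rho/2>0$. Hence the integral diverges there.

**(b)** Take the four homotheties of ratio $\frac13$ that fix the corners of $[0,1]^2$, and the homothety of ratio $\frac14$ that fixes its centre. This system is strongly separated and non-lattice. Let $\Lambda$ now be the middle-third Cantor set, and let $g=3^{-n}$ with $n\ge1$. Then
$$F\cap\big([g,2g]\times(-\infty,g)\big)=\{g,2g\}\times\big(g\Lambda\cap[0,g)\big).$$

For each gap $J\subset(0,g/3)$ of $g\Lambda$, the rectangle $[g,2g]\times\bar J$ has its corners in $F$. So its boundary lies in $F_{g/2}$. Its centre has distance greater than $g/2$ from $F$. There are infinitely many such rectangles, with disjoint interiors. Hence the number of holes of $F_\varepsilon$ tends to infinity as $\varepsilon\downarrow g/2$.

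The number of components of $F_\varepsilon$ stays bounded, since each contains a disc of radius $\varepsilon$. Thus $C_0(F_\varepsilon,\mathbb R^2)\to-\infty$ as $\varepsilon\downarrow3^{-n}/2$ through non-critical values, for every $n$. ∎

## 7. Consequences

**A formula for the constant.** Suppose Theorem A applies and $\sum r_i^D=1$. As in [WZ], put $\eta=\sum_ip_i\ell_i$ and
$$R_k(\varepsilon)=C_k(F_\varepsilon,\mathbb R^d)-\sum_i1_{(0,r_i]}(\varepsilon)\,C_k((S_iF)_\varepsilon,\mathbb R^d).$$
By scaling and (1.2),
$$\int_{e^{-T}}^1\varepsilon^{D-k-1}R_k(\varepsilon)\,d\varepsilon=\sum_ip_i\int_{T-\ell_i}^T\lambda_t(\mathbb R^d)\,dt\longrightarrow\eta\,C_k^f(F).$$
So the formula for $C_k^f(F)$ in [W1, Z] remains valid, as an improper integral.

**Nonzero limits when the Hausdorff measure vanishes.** Let $F^{(u)}=\{\sum_n a_n4^{-n}:a_n\in\{0,1,u\}\}$. For almost every $u\in[3,6]$, this set has dimension $D=\log3/\log4$ and $\mathcal H^D(F^{(u)})=0$ [PSS]. Up to scaling, these sets are projections of one strongly separated planar set of dimension $D$. Let $m$ be its natural measure.

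Averaged over directions, the $m\times m$-measure of the pairs whose projections are $\varepsilon$-close is at most
$$C\iint\min(1,\varepsilon/|x-y|)\,dm\,dm\le C\varepsilon^D.$$
Fatou's lemma and the Cauchy–Schwarz inequality give $\limsup_{\varepsilon\to0}\varepsilon^DN(F^{(u)},\varepsilon)>0$ for almost every $u$. For $k=d=1$, the continuous function $q\ge0$ is then not identically zero. So (1.1) is a positive multiple of the packing measure, although the Hausdorff measure vanishes.

**Holes of planar parallel sets.** Let $K\subset\mathbb R^2$ be compact, and let $b_1(K_\varepsilon)$ be the number of holes of $K_\varepsilon$. Guillaume [Gu] proved $\int_r^\infty b_1(K_\varepsilon)\,d\varepsilon\le4050(\operatorname{diam}K)^4r^{-3}$ and left the sharp form open.

At non-critical radii, $b_1(K_\varepsilon)\le\operatorname{vol}(K_\varepsilon)/(\pi\varepsilon^2)+|C_0|(K_\varepsilon,\mathbb R^2)$. Theorem B therefore gives $\int_r^{2r}b_1(K_\varepsilon)\,d\varepsilon\le CrN(K,r)$. There are no holes for $\varepsilon\ge\operatorname{diam}K$, so summing over dyadic scales yields
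$$\int_r^\infty b_1(K_\varepsilon)\,d\varepsilon\le C\,(\operatorname{diam}K)^2/r .$$
This order is attained by the square grids in [Gu].
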